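# Sharp decay and minimax estimation of the partial autocorrelation function for locally stationary time series

Claude

*Autonomous unpublished manuscript*

## Abstract

The partial autocorrelation function (PACF) of a locally stationary time series is a family of curves $\rho_j(t)$, one for each lag $j$. Ding and Zhou bounded their decay, their distance from the actual prediction coefficients, and the error of a sieve estimator. We find the optimal rate for each of these problems. First, if covariances decay like $k^{-\tau}$ with $\tau>1$, then the PACF decays like $j^{-\tau}$ and the approximation error is $\min(j/n,j^{-\tau})$. Both bounds are attained at every lag. Second, we prove a converse that needs no stationarity: decay of the partial correlations characterizes decay and positivity of the covariance. Third, we determine the minimax rate for estimating all the curves, uniformly in lag and time. The result covers every smoothness order $d\ge1$, moment order $q>2$ and physical dependence exponent $\tau>1$, and includes the logarithmic factors. For $q\ge4$, Stone's rate $(\log n/n)^{d/(2d+1)}$ is attainable if and only if $2dq(\tau-1)\ge1$.

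## 1. Introduction

A PACF plot is read across all lags at once, and for a locally stationary series it must also be read across time. One therefore needs to know how many lags matter, whether the local curves describe the observed process, and how accurately the whole surface can be recovered from one realization.

Dégerine & Lambert-Lacroix (2003) parametrized nonstationary covariances by partial correlations, and Killick et al. (2020) estimated a local PACF in a wavelet framework. Our starting point is Ding & Zhou (2025), hereafter DZ, whose statements we number as in the arXiv version. Their Theorem 2.2 bounds the PACF at lag $j$ by $O[\{(1+\log j)/j\}^{\tau-1}]$, and its distance from the actual prediction coefficient by $O(j^2/n)$. The same loss of one power of $j$ occurs in Ding & Zhou (2023) and Krampe & Subba Rao (2022). Theorem 4.3 of DZ bounds the uniform error of a sieve least squares estimator at one lag. For every choice of basis, that bound is at least of order $(j^2/n)^{d/(2d+2)}$.

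Several related estimation problems have been studied. Pointwise minimax rates for autoregressions of fixed order are in Moulines et al. (2005) and Roueff & Sánchez-Pérez (2018). Chen & Christensen (2015) attained the uniform rate of Stone (1982) for regression with mixing regressors. Zhang & Wu (2021) gave upper bounds for time-varying second-order statistics under physical dependence. More recently, Ding et al. (2026) treated multivariate sieve autoregression and Xu et al. (2026) treated robust autocovariance estimation, both with exponentially decaying dependence. We know of no matching upper and lower bounds for the local PACF under polynomial dependence.

This paper makes three contributions. First, we give the sharp form of the characterization theorem of DZ (Theorem 2.3). Second, we prove a nonstationary converse in the manner of Baxter's theorem (Theorem 2.5). Third, and mainly, we find the minimax rate for the loss $\sup_{j\ge1}\sup_t|\hat\rho_j(t)-\rho_j(t)|$ (Theorems 4.2 and 4.3). With $\beta=\min(1/2,1-2/q)$ and $s=\tau-1/2$, the rate is

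$$
r_n=\begin{cases}
(\log n/n)^{d\beta/(d+\beta)}, & s\ge\beta\{1+1/(dq)\}\quad\text{(Case I)},\\[3pt]
\big(n^{s}\sqrt{\log n}\,\big)^{-d/(d+s+1/q)}, & s<\beta\{1+1/(dq)\}\quad\text{(Case II)}.
\end{cases}\tag{1.1}
$$

Estimating all lags is thus no harder than estimating the first. It is natural to expect that short memory and four moments always give Stone's rate. Case II disproves this.

The decay bound $j^{-\tau}$ itself is a direct application of Jaffard (1990), and we claim no new idea for it. Hall & Jin (2010) applied Jaffard's theorem to covariance matrices, and Krishtal et al. (2015) obtained its analogue for Cholesky factors. Our converse adapts the stationary argument of Baxter (1961); see Simon (2005, Ch. 5). The estimator uses the median-of-means principle of Nemirovsky & Yudin (1983); see Brown et al. (2008) for binning with medians in regression, and Lovas & Tukora (2026) for mixing data. The logarithm in Case II comes from an entropy argument in the spirit of Talagrand (1994) and Falik & Samorodnitsky (2007).

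Section 2 characterizes the PACF. Section 3 describes the estimator and the tests, and Section 4 states their properties. Proofs are in Appendix A, and Appendix B discusses the scope of the results.

**Conventions.** We write $t_i=i/n$, $\langle k\rangle=\max(1,|k|)$ and $\|x\|_q=(\mathbb E|x|^q)^{1/q}$. For a matrix $A$, the transpose is $A^*$, the operator norm is $\|A\|$, the largest absolute entry is $|A|_\infty$, and the largest absolute row sum is $\|A\|_{\rm row}$. We also put $\|A\|_{(\tau)}=\sup_{k,l}\langle k-l\rangle^\tau|A_{kl}|$. Constants $C$, and those implied by $O$ and $\asymp$, depend only on the fixed parameters of the assumptions. In particular they do not depend on $n$, the lag or the time.

## 2. Sharp characterization of the PACF

We work in the framework of DZ.

**Definition 2.1.** A centred series $\{x_i\}_{i=1}^n$ is locally stationary with local autocovariance $\gamma$ if each $\gamma(t,\cdot)$, $t\in[0,1]$, is the autocovariance function of a stationary process, and

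$$
|\operatorname{Cov}(x_i,x_{i'})-\gamma(t_i,|i-i'|)|\le K\frac{|i-i'|+1}{n},\qquad |\gamma(t,k)-\gamma(t',k)|\le K|t-t'|.\tag{2.1}
$$

The PACF of that stationary process at lag $j$ is denoted by $\rho_j(t)$.

Let $\Sigma_n=\operatorname{Cov}(x_1,\dots,x_n)$ and $\Gamma_j(t)=(\gamma(t,|k-l|))_{0\le k,l\le j}$.

**Assumption 2.2.** For some $\kappa>0$, $\tau>1$ and integer $d\ge1$:

1. All eigenvalues of $\Sigma_n$ and of every $\Gamma_j(t)$ are at least $\kappa$.
2. $|\operatorname{Cov}(x_i,x_{i'})|\le K\langle i-i'\rangle^{-\tau}$ and $|\gamma(t,k)|\le K\langle k\rangle^{-\tau}$.
3. $\gamma(\cdot,k)\in C^d([0,1])$ and $|\partial_t^d\gamma(t,k)|\le K$ for all $t$ and $k$.

Remark B.1 compares these conditions with those of DZ. For $1\le j<i\le n$, let $\rho_{i,j}$ be the coefficient of $x_{i-j}$ in the best linear predictor of $x_i$ from $x_{i-1},\dots,x_{i-j}$. For a positive definite matrix $S$ indexed by $0,\dots,j$, put

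$$R(S)=-(S^{-1})_{0j}/(S^{-1})_{00}.$$

Block inversion gives $\rho_j(t)=R(\Gamma_j(t))$ and $\rho_{i,j}=R(S_{i,j})$, where $S_{i,j}=\operatorname{Cov}(x_i,x_{i-1},\dots,x_{i-j})$.

**Theorem 2.3.** *Let $\{x_i\}$ satisfy Definition 2.1 and parts 1 and 2 of Assumption 2.2.*

1. *For all $t$, $j\ge1$ and $i>j$, we have $|\rho_j(t)|\le Cj^{-\tau}$ and $|\rho_{i,j}|\le Cj^{-\tau}$.*
2. *For all $1\le j<i\le n$,*
$$|\rho_{i,j}-\rho_j(i/n)|\le C\min(j/n,\,j^{-\tau})\le Cn^{-\tau/(\tau+1)}.$$
3. *If part 3 of Assumption 2.2 also holds, then $\rho_j\in C^d([0,1])$ and $\sup_t|\rho_j^{(u)}(t)|\le Cj^{-\tau(1-u/d)}$ for $0\le u\le d$.*
4. *Parts 1 and 2 are sharp. There are $a>0$ and two Gaussian arrays satisfying all the assumptions such that, for all $1\le j<i\le n$, the first has $\rho_{i,j}=\rho_j(t)\ge aj^{-\tau}$ and the second has $|\rho_{i,j}-\rho_j(i/n)|\ge a\min(j/n,j^{-\tau})$.*

**Remark 2.4.** The PACF falls below $n^{-1/2}$ after $O(n^{1/(2\tau)})$ lags, compared with the cutoff $n^{1/\{2(\tau-1)\}}$ of DZ. The approximation error is $o(n^{-1/2})$ at all lags simultaneously, for every $\tau>1$. Part 3 gives smoothness uniformly in the lag, although the $d$th derivatives of $\gamma$ are not assumed to decay.

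The next result shows that the PACF determines the decay class of the covariance. Let $\pi_{i,j}$ be the partial correlation of $x_i$ and $x_{i-j}$ given the variables between them. For a stationary series, $\pi_{i,j}=\rho_{i,j}$.

**Theorem 2.5.** *Let $\tau>1$. Consider any centred array with nonsingular $\Sigma_n$ and with variances bounded above and away from zero. The following are equivalent, with constants independent of $n$.*

*(i) For some $\kappa,K>0$, we have $\lambda_{\min}(\Sigma_n)\ge\kappa$ and $\|\Sigma_n\|_{(\tau)}\le K$.*

*(ii) For some $\epsilon,K'>0$, we have $|\pi_{i,j}|\le\min(1-\epsilon,K'j^{-\tau})$ for all $1\le j<i\le n$.*

*The constants in each statement depend only on those in the other, on $\tau$ and on the variance bounds.*

In particular, suppose $\gamma(t,0)\asymp1$. Then the conditions on $\gamma$ in parts 1 and 2 of Assumption 2.2 are equivalent to a bound $\sup_t|\rho_j(t)|\le\min(1-\epsilon,K'j^{-\tau})$.

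## 3. Procedures for estimation and inference

### 3.1. Robust sieve estimation

We fit the local autocovariances with a piecewise polynomial sieve and then solve the Yule–Walker equations. The tuning parameters are

$$
c=\lceil r_n^{-1/d}\rceil,\qquad J=\Big\lfloor\frac1{r_n\log n}\Big\rfloor,\qquad 
L=\begin{cases}\lceil\log n\rceil&\text{in Case I},\\ L_0&\text{in Case II},\end{cases}\tag{3.1}
$$

where $L_0$ is a sufficiently large integer depending only on $(\tau,d,q)$.

Split $[0,1]$ into the cells $I_m=((m-1)/c,m/c]$, adding $0$ to $I_1$. Put $B=n/(cL)$ and $\mathcal B_b=\{i:(b-1)B<i\le bB\}$. The cell $I_m$ contains the $L$ blocks with $(m-1)L<b\le mL$. For a polynomial $Q$, let $\bar Q_b$ be the average of $Q(t_i)$ over $i\in\mathcal B_b$.

> **Algorithm 1.**
>
> **Step one.** For each block $b$ and each $0\le k\le J$, compute $y_b(k)=|\mathcal B_b|^{-1}\sum_{i\in\mathcal B_b}x_ix_{i-k}$, where $x_i=0$ for $i\le0$.
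>
> **Step two.** On each cell, let $\hat\gamma(\cdot,k)$ be a polynomial $Q$ of degree less than $d$ that minimizes $\sum_b|y_b(k)-\bar Q_b|$. The sum runs over the blocks of that cell.
>
> **Step three.** Form $\hat\Gamma_j(t)=(\hat\gamma(t,|k-l|))_{0\le k,l\le j}$ for $j\le J$.
>
> **Output.** Set $\hat\rho_j(t)=R(\hat\Gamma_j(t))$ if $j\le J$ and $\hat\Gamma_j(t)$ is positive definite. Otherwise set $\hat\rho_j(t)=0$.

Step two is a linear programme, and any measurable choice of minimizer may be used. For $d=1$ it returns a median of the block means.

### 3.2. Simultaneous inference

For a constant $\Lambda$, consider the bands $\hat\rho_j(t)\pm\Lambda r_n$. We reject the hypothesis $\rho_j\equiv0$ when $\sup_t|\hat\rho_j(t)|>\Lambda r_n$. We reject the white noise hypothesis, that $\rho_j\equiv0$ for all $j\ge1$, when at least one lag is rejected.

## 4. Optimality theory

As in Section 4 of DZ, we now assume a physical representation in the sense of Wu (2005). Let $\eta_l$, $l\in\mathbb Z$, be i.i.d. random elements, and let $\mathcal F_i=(\dots,\eta_{i-1},\eta_i)$. For a function $Y$ of these innovations, $Y^{(l)}$ denotes its value after $\eta_l$ is replaced by an independent copy.

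**Assumption 4.1.** We have $x_i=G_n(i/n,\mathcal F_i)$. For some $q>2$ and all $u\ge0$,

$$
\sup_t\|G_n(t,\mathcal F_0)\|_q\le K,\qquad \delta(u,q):=\sup_t\|G_n(t,\mathcal F_0)-G_n(t,\mathcal F_0)^{(-u)}\|_q\le K\langle u\rangle^{-\tau}.
$$

Let $\mathcal P_n$ be the class of all series of length $n$, together with their functions $\gamma$, that satisfy Definition 2.1 and Assumptions 2.2 and 4.1 with given $(\tau,d,q,\kappa,K)$.

### 4.1. Uniform rate of convergence

**Theorem 4.2.** *Let $\tau>1$, $d\ge1$ and $q>2$. The output of Algorithm 1 satisfies, for every $\Lambda>0$,*

$$
\limsup_{n\to\infty}\ \sup_{\mathcal P_n}\ \mathbb P\Big(\sup_{j\ge1}\sup_{t\in[0,1]}|\hat\rho_j(t)-\rho_j(t)|>\Lambda r_n\Big)\le C\Lambda^{-q}.
$$

### 4.2. Lower bound and power analysis

**Theorem 4.3.** *Let $\tau>1$, $d\ge1$ and $q>2$. Suppose that $\kappa\le1/2$ and that $K$ exceeds a constant depending only on $(\tau,d,q)$. There is $a>0$ such that the following hold for all large $n$.*

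1. *Every estimator $\tilde\rho_1$ satisfies $\sup_{\mathcal P_n}\mathbb P(\sup_t|\tilde\rho_1(t)-\rho_1(t)|\ge ar_n)\ge1/4$.*
2. *Within $\mathcal P_n$, consider any test of the white noise hypothesis against $\sup_t|\rho_1(t)|\ge2ar_n$. Its maximal type I and type II error probabilities sum to at least $1/2$.*

*If $q\ge4$, or in Case II, both statements remain true in the subclass of $\mathcal P_n$ satisfying*

$$\|G_n(t,\mathcal F_0)-G_n(t',\mathcal F_0)\|_q\le K|t-t'|.\tag{4.1}$$

**Remark 4.4.** Let $q\ge4$. Then Case I is the condition $2dq(\tau-1)\ge1$. In that case $r_n$ is Stone's rate, and the tuning (3.1) uses only $d$. In both cases $r_n$ is polynomially smaller than $n^{-d/(2d+2)}$.

For comparison, the bound in Theorem 4.3 of DZ is at least $j\xi_c\zeta_c(c/n)^{1/2}+c^{-d}$. Here $\xi_c$ is the largest sup norm of the $c$ basis functions, and $\zeta_c$ is the supremum of the Euclidean norm of the basis vector. Orthonormality forces $\xi_c\ge1$ and $\zeta_c\ge c^{1/2}$, which gives the order $(j^2/n)^{d/(2d+2)}$ quoted in Section 1.

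**Remark 4.5.** The slower rate in Case II has the following cause. A rare configuration of $N$ innovations can shift the lag-one correlation for about $N$ subsequent steps. If this happens about once per sample, it cannot be distinguished from a true local change in $\rho_1$. Yet each single innovation has little influence, so Assumption 4.1 permits it. The processes that we construct for this case have sub-Gaussian marginals.

**Corollary 4.6.** *For each $\alpha\in(0,1)$ there is $\Lambda$ such that the following hold together, uniformly over $\mathcal P_n$, with probability at least $1-\alpha-o(1)$. The bands of Section 3.2 cover $\rho_j(t)$ for all $j$ and $t$. No lag with $\rho_j\equiv0$ is rejected. Every lag with $\sup_t|\rho_j(t)|>2\Lambda r_n$ is rejected.*

This is immediate from Theorem 4.2. By Theorem 4.3, the order of the detection threshold cannot be improved.

## A. Technical proofs

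### A.1. Proofs for Section 2

Since $\tau>1$, we have $\|AA'\|_{(\tau)}\le C\|A\|_{(\tau)}\|A'\|_{(\tau)}$. For symmetric $A$ we also have $\|A\|\le\|A\|_{\rm row}\le C\|A\|_{(\tau)}$. For positive definite $S$ we have $(S^{-1})_{kk}\ge1/S_{kk}$.

**Lemma A.1** (Jaffard, 1990; Gröchenig & Klotz, 2014, Theorem 1.2). *Let $\tau>1$, and let $S$ be symmetric with $\|S\|_{(\tau)}\le K$ and $\lambda_{\min}(S)\ge\kappa$. Then $\|S^{-1}\|_{(\tau)}\le C(\tau,K,\kappa)$.*

The cited theorem concerns matrices on $\ell^2(\mathbb Z)$. The finite case follows by padding with the identity.

**Lemma A.2.** *Let $S$ be as in Lemma A.1 and indexed by $0,\dots,j$. Let $S'$ be symmetric of the same size. There is $\epsilon_0=\epsilon_0(\tau,K,\kappa)>0$ with the following property. Suppose that either $S'$ also satisfies the hypotheses of Lemma A.1, or $(j+1)|S-S'|_\infty\le\epsilon_0$. Then $S'$ is positive definite and*

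$$|R(S)-R(S')|\le C|S-S'|_\infty.$$

*Proof.* Lemma A.1 gives $\|S^{-1}\|_{\rm row}\le C_0$. In the first case the same holds for $S'$. In the second case, take $\epsilon_0=\min\{\kappa/2,1/(2C_0)\}$. Then $\|S-S'\|\le\|S-S'\|_{\rm row}\le\epsilon_0$, so $S'$ is positive definite, and a Neumann series gives $\|S'^{-1}\|_{\rm row}\le2C_0$. In both cases,

$$|S^{-1}-S'^{-1}|_\infty=|S^{-1}(S'-S)S'^{-1}|_\infty\le2C_0^2|S-S'|_\infty.$$

The numerators in $R(S)$ and $R(S')$ are bounded, and the denominators are at least $1/(K+\kappa)$. The claim follows. ∎

**Proof of Theorem 2.3.** Lemma A.1 applies to $S_{i,j}$ and to $\Gamma_j(t)$, which gives part 1. By (2.1), $|S_{i,j}-\Gamma_j(t_i)|_\infty\le Cj/n$. Lemma A.2 and part 1 then give part 2.

For part 3 we use the Landau–Kolmogorov inequality on $[0,1]$. It states that if $|f|\le a_0$ and $|f^{(d)}|\le a_1$ with $a_0\le a_1$, then $|f^{(u)}|\le C_d\,a_0^{1-u/d}a_1^{u/d}$. Hence

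$$|\partial_t^u\gamma(t,k)|\le Cg_u(k),\qquad g_u(k)=\langle k\rangle^{-\tau(1-u/d)}.$$

Since $\tau>1$, we have $g_u\in\ell^{p_u}(\mathbb Z)$, where $1/p_u=1-u/d$.

Write $\Gamma=\Gamma_j(t)$. For $1\le u\le d$, the $u$th derivative of $\Gamma^{-1}$ is a fixed linear combination of products

$$\Gamma^{-1}\Gamma^{(u_1)}\Gamma^{-1}\cdots\Gamma^{(u_m)}\Gamma^{-1},\qquad u_1+\dots+u_m=u.$$

By Lemma A.1, the $(k,l)$ entry of this product is at most $C(g_0*g_{u_1}*g_0*\dots*g_{u_m}*g_0)(k-l)$ in absolute value. Since $\sum_i(1-1/p_{u_i})=u/d\le1$, Young's inequality places this convolution in $\ell^{p_u}\subset\ell^\infty$.

Thus the entries of $\Gamma^{-1}$ are bounded in $C^d$, uniformly in $j$. As $(\Gamma^{-1})_{00}\ge1/K$, the same is true of $\rho_j$. Part 1 and a second use of the Landau–Kolmogorov inequality give part 3.

For part 4, let $\nu\in\{1,n\}$. Put $w(0)=0$ and $w(k)=\min(k/\nu,k^{-\tau})$ for $k\ge1$. Consider the stationary Gaussian sequence with covariance matrices $S=I+\epsilon W$, where $W_{kl}=w(|k-l|)$. For small $\epsilon$, these matrices have eigenvalues in $[1/2,2]$. We have

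$$S^{-1}=I-\epsilon W+\epsilon^2WS^{-1}W.$$

On indices $0,\dots,j$, Lemma A.1 gives $\|WS^{-1}W\|_{(\tau)}\le C$ and

$$|WS^{-1}W|_\infty\le\|WS^{-1}\|_{\rm row}|W|_\infty\le Cj/\nu,$$

with $C$ independent of small $\epsilon$. Therefore $-(S^{-1})_{0j}\ge(\epsilon-C\epsilon^2)w(j)$. For a fixed small $\epsilon$ this gives $R(S)\ge\epsilon w(j)/4$.

For the first array take $\nu=1$, and let $\gamma(t,\cdot)$ be the actual autocovariance. For the second take $\nu=n$ and $\gamma(t,k)=\mathbf 1(k=0)$. Then (2.1) holds and $\rho_j\equiv0$. ∎

**Proof of Theorem 2.5.** Assume (i), and put $\Omega=S_{i,j}^{-1}$. Then $\pi_{i,j}=-\Omega_{0j}(\Omega_{00}\Omega_{jj})^{-1/2}$, so Lemma A.1 gives the decay. Evaluate the quadratic form of $\Omega$ at the vectors $(\Omega_{00}^{-1/2},0,\dots,0,\pm\Omega_{jj}^{-1/2})^*$. This gives $1-|\pi_{i,j}|\ge\kappa/\|\Sigma_n\|$, which proves (ii).

Now assume (ii). We may rescale the variables to have variance one. Put $a_j=\min(1-\epsilon,K'j^{-\tau})$ and $P=\prod_{j\ge1}(1-a_j)^{-1}<\infty$. Extend the series to $\mathbb Z$ by orthonormal variables that are uncorrelated with $x_1,\dots,x_n$. All the new partial correlations are zero.

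Let $f_{i,j}$ be the residual of $x_i$ on $x_{i-1},\dots,x_{i-j}$. Let $g_{i,j}$ be the residual of $x_{i-j}$ on $x_{i-j+1},\dots,x_i$. Normalize both to variance one. Then $\pi_{i,j}=\mathbb E(f_{i,j-1}g_{i-1,j-1})$, and one further orthogonal projection gives the lattice recursion

$$
f_{i,j}=\frac{f_{i,j-1}-\pi_{i,j}\,g_{i-1,j-1}}{(1-\pi_{i,j}^2)^{1/2}},\qquad 
g_{i,j}=\frac{g_{i-1,j-1}-\pi_{i,j}f_{i,j-1}}{(1-\pi_{i,j}^2)^{1/2}}.
$$

Write $f_{i,j}=\sum_lU_j(i,l)x_l$ and $g_{i,j}=\sum_lV_j(i,l)x_l$. Let $T$ be the shift $(Tv)_i=v_{i-1}$, and put $\Pi_j=\operatorname{diag}(\pi_{i,j})_{i\in\mathbb Z}$ and $D_j=(I-\Pi_j^2)^{-1/2}$. Then $U_0=V_0=I$ and

$$U_j=D_j(U_{j-1}-\Pi_jTV_{j-1}),\qquad V_j=D_j(TV_{j-1}-\Pi_jU_{j-1}).\tag{A.1}$$

We first bound the spectrum. For $v\in\ell^2(\mathbb Z)$, summing over coordinates in (A.1) gives

$$|U_jv|^2-|V_jv|^2=|U_{j-1}v|^2-|TV_{j-1}v|^2.$$

By induction, $|U_jv|=|V_jv|$ for all $j$. It then follows from (A.1) that

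$$(1-a_j)|U_{j-1}v|\le|U_jv|\le(1-a_j)^{-1}|U_{j-1}v|.$$

The variables $f_{1,n},\dots,f_{n,n}$ are the orthonormal innovations of $x_1,\dots,x_n$, and $f_{i,n}=x_i$ for all other $i$. So $U_n$ is block diagonal, and its block $U$ on $\{1,\dots,n\}$ satisfies $\Sigma_n^{-1}=U^*U$. Consequently the spectrum of $\Sigma_n$ lies in $[P^{-2},P^2]$.

For the decay, define sequences on $\mathbb Z$ by $v_0(k)=\mathbf 1(k=0)$ and

$$v_j(k)=v_{j-1}(k)+a_jv_{j-1}(j-k).$$

Induction in (A.1) gives

$$\max\{|U_j(i,i-k)|,\,|V_j(i,i-j+k)|\}\le v_j(k)\prod_{l\le j}(1-a_l^2)^{-1/2}\le Pv_j(k).$$

The sequence $v_j$ is supported on $[0,j]$ and increases with $j$. Its sum is $\prod_{l\le j}(1+a_l)\le P$. Hence, for $k\ge1$,

$$v_n(k)=\sum_{j=k}^na_jv_{j-1}(j-k)\le a_k\sum_jv_n(j-k)\le Pa_k.$$

Thus $\|U\|_{(\tau)}\le C$, and so $\|\Sigma_n^{-1}\|_{(\tau)}\le C$. Lemma A.1, applied to $\Sigma_n^{-1}$, gives (i). ∎

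### A.2. Two auxiliary lemmas

The first lemma improves on Markov's inequality by a logarithmic factor. This factor is needed to match the lower bound in Case II.

**Lemma A.3.** *Let $q>2$, $\epsilon>0$ and $z>0$. Let $F\ge0$ be a function of countably many independent variables $\eta_l$. Suppose that*

$$\sum_l\|F-F^{(l)}\|_q^2\le W^2,\qquad\sum_l\|F-F^{(l)}\|_q^q\le V^q,\qquad \mathbb EF\le zn^{-\epsilon}.$$

*Then, for $n\ge n_0(q,\epsilon)$,*

$$\mathbb P(F>z)\le C(q,\epsilon)\,z^{-q}\{W^q(\log n)^{-q/2}+V^q\}+n^{-q}.$$

*Proof.* By scaling we may take $z=2$. Put $H=\min\{(F-1)_+,1\}$ and $h=\|H\|_q$, so that $\mathbb P(F>2)\le h^q$. If $h\le1/n$ there is nothing to prove. Otherwise put $Y=H+h$, which takes values in $[1/n,2]$, and put $X=Y^q$.

Write $\operatorname{Ent}X=\mathbb E(X\log X)-\mathbb EX\log\mathbb EX$. We use two standard facts (Boucheron et al., 2013, Ch. 4):

$$
\operatorname{Ent}X\ge\mathbb E(X\psi)\ \text{ whenever }\mathbb Ee^\psi\le1,\qquad 
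\operatorname{Ent}X\le\tfrac12\sum_l\mathbb E\big\{(X-X^{(l)})\log(X/X^{(l)})\big\}.\tag{A.2}
$$

The second is the subadditivity of entropy, followed by Jensen's inequality in each coordinate. It extends to countably many variables by conditioning on the first $m$ of them and letting $m\to\infty$, because $(u,v)\mapsto(u-v)\log(u/v)$ is convex.

Since $\mathbb P(F>1)\le2n^{-\epsilon}$, the function $\psi=\epsilon\log n\,\mathbf 1(F>1)-\log3$ is admissible in (A.2). Moreover, $\mathbb E\{X\mathbf 1(F>1)\}\ge h^q$ and $\mathbb EX\le(2h)^q$. Hence

$$\operatorname{Ent}X\ge h^q(\epsilon\log n-2^q\log3).$$

For $1/n\le v\le u\le2$, separating the cases $v\ge u/2$ and $v<u/2$ gives

$$(u^q-v^q)\log(u^q/v^q)\le2q^2u^{q-2}(u-v)^2+q2^q(u-v)^q\log(2n).$$

We have $|Y-Y^{(l)}|\le|F-F^{(l)}|$ and $\|\max(Y,Y^{(l)})\|_q\le4h$. So (A.2) and Hölder's inequality yield

$$h^q\log n\le C(h^{q-2}W^2+V^q\log n).$$

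Thus either $h^2\le CW^2/\log n$ or $h^q\le CV^q$. ∎

**Lemma A.4.** *There are $\theta\in(0,1)$, $L_1$ and $C$, depending only on $d$, with the following property. Let $L\ge L_1$ and $B\ge1$, and let $Q_0$ be a polynomial of degree less than $d$. Suppose that $|y_b(k)-\overline{(Q_0)}_b|\le\epsilon$ for all but at most $3\theta L$ blocks of the cell $I_m$. Then $\sup_{I_m}|\hat\gamma(\cdot,k)-Q_0|\le C\epsilon$.*

*Proof.* Write $\|Q\|_\infty=\sup_{I_m}|Q|$. By equivalence of norms and rescaling, there is $A=A(d)\ge1$ such that every $Q$ of degree less than $d$ satisfies

$$\|Q\|_\infty\le Ac\int_{I_m}|Q|,\qquad\|Q'\|_\infty\le Ac\|Q\|_\infty.$$

On the time interval of block $b$ we therefore have $|Q-\bar Q_b|\le A\|Q\|_\infty/L$. For $L\ge2A^2$ this gives

$$\sum_b|\bar Q_b|\ge L\|Q\|_\infty/(2A).$$

In particular, a minimizer in Step two exists.

Take $\theta=1/(24A)$, $Q=\hat\gamma(\cdot,k)-Q_0$ and $\epsilon_b=y_b(k)-\overline{(Q_0)}_b$. The quantity $|\epsilon_b-\bar Q_b|-|\epsilon_b|$ is at least $|\bar Q_b|-2\epsilon$ on ordinary blocks. On exceptional blocks it is at least $|\bar Q_b|-2\|Q\|_\infty$. By minimality,

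$$0\ge\sum_b(|\epsilon_b-\bar Q_b|-|\epsilon_b|)\ge L\{\|Q\|_\infty/(2A)-2\epsilon-6\theta\|Q\|_\infty\}.$$

Hence $\|Q\|_\infty\le8A\epsilon$. ∎

### A.3. Proofs for Section 4

Write $r=r_n$, and take $n$ large throughout. Substitution in (1.1) and (3.1) gives $c^{-d}\asymp r$ and

$$
B\asymp r^{-1/\beta}\ \text{ in Case I},\qquad B^{-s}\asymp r^{1+1/(dq)}\sqrt{\log n}\ \text{ in Case II}.\tag{A.3}
$$

By the inequalities that define the two cases, we have in both

$$B^{-\beta}\le Cr,\qquad B^{-s}\le Crc^{-1/q}\sqrt{\log n}.\tag{A.4}$$

There is also $\epsilon_1=\epsilon_1(\tau,d,q)>0$ such that $\min(c,B)\ge n^{\epsilon_1}$, and such that $B^{-\beta}\le rn^{-\epsilon_1}$ in Case II. Since $\beta\le1/2$ and $\tau>1$, we obtain

$$J\le B,\qquad (J+1)/n\le Cr,\qquad (J+1)r\to0,\qquad J^{-\tau}=o(r).\tag{A.5}$$

**Proof of Theorem 4.2.** Fix $\Lambda\ge1$. The constants below do not depend on $\Lambda$.

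*Step 1: separating recent and remote innovations.* For $b\ge2$, define

$$
\mathcal D_b=\mathcal B_{b-1}\cup\mathcal B_b,\qquad |v|_b^2=|\mathcal B_b|^{-1}\sum_{i\in\mathcal D_b}v_i^2,\qquad \mathcal G_b=\sigma\{\eta_l:(b-3)B<l\le bB\}.
$$

We have $|\mathcal D_b|\le3|\mathcal B_b|$. For $i\in\mathcal D_b$, put $\tilde x_i=\mathbb E(x_i\mid\mathcal G_b)$ and $e_i=x_i-\tilde x_i$; both depend on $b$. Let $\tilde y_b(k)$ be $y_b(k)$ computed from $\tilde x$.

For $k\le J$, only indices in $\mathcal D_b$ enter $y_b(k)$. The Cauchy–Schwarz inequality therefore gives

$$
\max\big\{|y_b(k)-\tilde y_b(k)|,\ \big||x|_b^2-|\tilde x|_b^2\big|\big\}\le2|\tilde x|_b|e|_b+|e|_b^2.\tag{A.6}
$$

The right side does not depend on $k$.

With sums over $l\le(b-3)B$, define the $\mathcal G_b$-measurable variables

$$
W_b^2=\sum_l\big\{\mathbb E(|x-x^{(l)}|_b^q\mid\mathcal G_b)\big\}^{2/q},\qquad V_b^q=\sum_l\mathbb E(|x-x^{(l)}|_b^q\mid\mathcal G_b).
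$$

Minkowski's inequality and Assumption 4.1 give $\||x-x^{(l)}|_b\|_q\le\sqrt3K\{(b-2)B-l\}^{-\tau}$. Applying Minkowski's inequality again, in $L^{q/2}$, we obtain

$$\|W_b\|_q\le CB^{-s},\qquad\mathbb EV_b^q\le CB^{1-q\tau}=CB^{-qs}B^{1-q/2}.\tag{A.7}$$

The Efron–Stein inequality, $\operatorname{Var}Y\le\frac12\sum_l\mathbb E(Y-Y^{(l)})^2$, applied conditionally on $\mathcal G_b$, gives

$$\mathbb E(|e|_b^2\mid\mathcal G_b)\le W_b^2.\tag{A.8}$$

Also $\mathbb E|\tilde x|_b^2\le\mathbb E|x|_b^2\le3K$. So the right side of (A.6) has expectation at most $CB^{-s}\le CB^{-\beta}$.

*Step 2: fluctuation within a block.* Let $p=\min(2,q/2)$, so that $1/p=1-\beta$. Put $\mathsf P_l=\mathbb E(\cdot\mid\mathcal F_l)-\mathbb E(\cdot\mid\mathcal F_{l-1})$. Since $\mathsf P_lY=\mathbb E(Y-Y^{(l)}\mid\mathcal F_l)$, Hölder's inequality gives

$$\|\mathsf P_{i-u}(x_ix_{i-k})\|_p\le K\{\delta(u,q)+\delta(u-k,q)\},$$

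where $\delta(u,q)=0$ for $u<0$. The sum of these bounds over $u\ge0$ is bounded uniformly in $k$.

For fixed $u$, the variables $\mathsf P_{i-u}(x_ix_{i-k})$ are martingale differences in $i$. For martingale differences $Y_i$ and $1\le p\le2$, we have $\mathbb E|\sum Y_i|^p\le2\sum\mathbb E|Y_i|^p$ (von Bahr & Esseen, 1965). Summing over $u$ gives $\|y_b(k)-\mathbb Ey_b(k)\|_p\le CB^{-\beta}$. The same argument applies to $|x|_b^2$. Together with Step 1, this yields

$$\mathbb E|\tilde y_b(k)-\mathbb Ey_b(k)|+\mathbb E\big||\tilde x|_b^2-\mathbb E|x|_b^2\big|\le CB^{-\beta}.\tag{A.9}$$

*Step 3: failures caused by recent innovations.* Call a block $b\ge2$ *locally bad at lag $k$* if at least one of the following holds:

$$|\tilde y_b(k)-\mathbb Ey_b(k)|>\Lambda r,\qquad|\tilde x|_b^2>4K,\qquad W_b>rc^{-1/(2q)}.$$

This event belongs to $\mathcal G_b$. By (A.4), (A.7) and (A.9), its probability is at most

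$$p_n=C\{B^{-\beta}/(\Lambda r)+B^{-\beta}+c^{-1/2}(\log n)^{q/2}\}.$$

The fields $\mathcal G_b$ are independent when $b$ ranges over a residue class modulo 3. If more than $\theta L$ blocks of a cell are locally bad at lag $k$, then more than $\theta L/3$ of them lie in one class. This has probability at most $2^Lp_n^{\theta L/3}$.

In Case I, $p_n\le C/\Lambda+o(1)$ and $L\ge\log n$. So the last bound is at most $n^{-3}$ once $\Lambda$ exceeds a constant $\Lambda_0$. In Case II, $p_n\le n^{-\epsilon_1/3}$, and the same conclusion holds if $L_0\ge\max\{L_1,1/\theta,30/(\theta\epsilon_1)\}$.

There are at most $n^2$ pairs of a cell and a lag $k\le J$. Hence, with probability at least $1-1/n$, no such pair has more than $\theta L$ locally bad blocks.

*Step 4: failures caused by remote innovations.* Call a block $b\ge2$ *remotely bad* if $W_b\le rc^{-1/(2q)}$ and $|e|_b>\Lambda r$. This event involves no lag.

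Condition on $\mathcal G_b$, and view $F=|e|_b$ as a function of the $\eta_l$ with $l\le(b-3)B$. For these $l$ we have $e-e^{(l)}=x-x^{(l)}$, and so $|F-F^{(l)}|\le|x-x^{(l)}|_b$. On the event $W_b\le rc^{-1/(2q)}$, (A.8) gives

$$\mathbb E(F\mid\mathcal G_b)\le\Lambda r\,n^{-\epsilon_1/(2q)}.$$

Apply Lemma A.3 with $z=\Lambda r$, $W=W_b$ and $V=V_b$, and then take expectations. By (A.7) and (A.4), and because $q>2$,

$$
\mathbb P(b\text{ is remotely bad})\le C\frac{B^{-qs}}{(\Lambda r)^q}\{(\log n)^{-q/2}+B^{1-q/2}\}+n^{-q}\le\frac{C}{\Lambda^qc}+n^{-q}.
$$

Apply Markov's inequality to the number of remotely bad blocks in a cell, and sum over the $c$ cells. With probability at least $1-C\Lambda^{-q}-C/n$, no cell has more than $\theta L$ remotely bad blocks.

*Step 5: conclusion.* Work on the events of Steps 3 and 4, and fix a cell and a lag $k\le J$. Discard the bad blocks, and discard block $1$ if it lies in the cell. At most $2\theta L+1\le3\theta L$ blocks are discarded. On every remaining block, (A.6) gives $|y_b(k)-\mathbb Ey_b(k)|\le C\Lambda r$.

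Let $Q_0$ be the Taylor polynomial of $\gamma(\cdot,k)$ of degree $d-1$ at an endpoint of the cell. Then $|\gamma(\cdot,k)-Q_0|\le Kc^{-d}$ on the cell. By (2.1) and (A.5), $|\mathbb Ey_b(k)-\overline{(Q_0)}_b|\le Cr$ for $b\ge2$. Lemma A.4 now gives

$$\max_{k\le J}\sup_t|\hat\gamma(t,k)-\gamma(t,k)|\le C\Lambda r.$$

Since $(J+1)r\to0$, Lemma A.2 gives $|\hat\rho_j(t)-\rho_j(t)|\le C\Lambda r$ for all $t$ and all $j\le J$. For $j>J$, Theorem 2.3 gives $|\rho_j(t)|\le CJ^{-\tau}=o(r)$.

The loss is therefore at most $C\Lambda r$ with probability at least $1-C\Lambda^{-q}-C/n$, whenever $\Lambda\ge\max(1,\Lambda_0)$. Rescaling $\Lambda$ and enlarging $C$ proves the theorem for all $\Lambda>0$. ∎

**Proof of Theorem 4.3.** Put $N=\lfloor nr^{1/d}\rfloor$ and $M=\lfloor n/N\rfloor\asymp r^{-1/d}$. By (A.3),

$$N\asymp r^{-1/\beta}\log n\ \text{ in Case I},\qquad N^{-s}\asymp rM^{-1/q}\sqrt{\log n}\ \text{ in Case II}.\tag{A.10}$$

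Call $\{i:(m-1)N<i\le mN\}$ the $m$th segment. Fix a smooth function $\varphi:\mathbb R\to[0,1]$ supported in $[1/4,3/4]$, with $\varphi(1/2)=1$. Put $\varphi_m(t)=\varphi(nt/N-m+1)$ for $1\le m\le M$. Below, the $\varepsilon_i$ are i.i.d. standard Gaussian variables.

*Reduction.* We construct models $G_0,\dots,G_M$ in $\mathcal P_n$ with two properties.

(a) Under $G_0$, $\rho_j\equiv0$ for all $j$. Under $G_m$ with $m\ge1$, $\sup_t|\rho_1(t)|\ge2ar$.

(b) On the probability space of $G_0$ there are independent variables $\ell_m\ge0$ with $\mathbb E_0\ell_m=1$ and $\mathbb E_0\ell_m^2\le M$, such that $\mathbb E_m\psi=\mathbb E_0(\ell_m\psi)$ for every bounded function $\psi$ of the data.

The average $\bar\ell$ of the $\ell_m$ then has variance at most 1. For any test $\psi$ with values in $[0,1]$,

$$M^{-1}\sum_{m=1}^M\mathbb E_m\psi-\mathbb E_0\psi=\mathbb E_0\{(\bar\ell-1)\psi\}\le\tfrac12\mathbb E_0|\bar\ell-1|\le\tfrac12.$$

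This proves part 2. Part 1 follows by taking $\psi=\mathbf 1\{\sup_t|\tilde\rho_1(t)|\ge ar\}$.

In each model, $\gamma(t,\cdot)$ is the autocovariance of the stationary sequence $G_m(t,\mathcal F_i)$, and all covariances vanish beyond lag one. The functions $\gamma(t,0)-1$ and $\gamma(t,1)$ are sums of powers of the disjointly supported $\varphi_{m'}(t)$, with coefficients of size $O(r)$. The actual variances and lag-one covariances have the same form, with each factor evaluated at $t_i$ or $t_{i-1}$. The $u$th derivative of $\varphi_{m'}$ is $O(r^{-u/d})$. Hence Definition 2.1 and Assumption 2.2 hold with $\kappa=1/2$ and a bounded $K$. It remains to check Assumption 4.1 and properties (a) and (b).

*Case I with $q\ge4$.* Let $G_0=\varepsilon_i$ and $G_m=\varepsilon_i+a_0r\varphi_m(t)\varepsilon_{i-1}$. Assumption 4.1, (4.1) and (a) are immediate.

Let $\ell_m$ be the likelihood ratio. It depends only on the $m$th segment, so the $\ell_m$ are independent under $G_0$. Write $I+E$ for the covariance matrix under $G_m$. Then $\|E\|\le1/2$, and a Gaussian integral gives

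$$\mathbb E_0\ell_m^2=\det(I-E^2)^{-1/2}\le\exp(\operatorname{tr}E^2)\le\exp(3a_0^2r^2N).$$

By (A.10), $r^2N\asymp\log n\asymp\log M$. So (b) holds for small $a_0$.

*Case I with $q<4$.* Put $p=(\log M)/(2N)$. Let the $\zeta_i$ be i.i.d. and independent of $\varepsilon$. They take the values $\pm p^{-1/q}$ with probability $p/2$ each, and are zero otherwise. Then $\|\zeta_i\|_q=1$, and $\Delta=\mathbb E\zeta_i^2=p^\beta\asymp r$ by (A.10).

With $\eta_i=(\varepsilon_i,\zeta_i)$, $\Phi=\sum_{m=1}^M\varphi_m$ and $\varphi_0=0$, define

$$G_m=\varepsilon_i-\Delta\Phi(t)^2\varepsilon_{i-1}+\{\Phi(t)-\varphi_m(t)\}(\zeta_i+\zeta_{i-1}),\qquad0\le m\le M.$$

Assumption 4.1 is immediate. We have $\gamma(t,1)=-\Delta\varphi_m(t)^2$, which gives (a).

Let $\mathcal E_m$ be the event that $\zeta_i=0$ throughout the $m$th segment. These events are independent, and $\mathbb P(\mathcal E_m)=(1-p)^N\ge e^{-2pN}=1/M$. The data generated by $G_m$ are independent of $\mathcal E_m$, and on $\mathcal E_m$ they equal the data generated by $G_0$. So (b) holds with $\ell_m=\mathbf 1(\mathcal E_m)/\mathbb P(\mathcal E_m)$.

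*Case II.* Let $\eta_i=(\varepsilon_i,\xi_i)$ have independent standard Gaussian coordinates. Put

$$w(v)=(2/N)^{1/2}\sin(\pi v/N)\,\mathbf 1(0\le v\le N).$$

Then $\sum_{l\in\mathbb Z}w(l+v)^2=1$ for every real $v$. Define

$$Z_m(t,\mathcal F_i)=\sum_{u\ge0}w\{nt-u-(m-2)N\}\,\xi_{i-u}.$$

For $t$ in the support of $\varphi_m$, the nonzero values of $w\{nt-u-(m-2)N\}$ with $u\in\mathbb Z$ all have $N/4<u<7N/4$. So $Z_m(t,\mathcal F_i)$ is standard Gaussian. If in addition $t=t_i$, it equals

$$Z_m:=\sum_lw\{l-(m-2)N\}\xi_l,$$

which does not depend on $i$. The variables $Z_1,\dots,Z_M$ are independent.

Choose $z$ with $\mathbb P(Z_1\ge z)=1/M$, so that $z\asymp\sqrt{\log n}$. Let $g$ equal $0$ below $z-1/z$, equal $1$ above $z$, and be linear in between. The Gaussian tail estimate gives $\mathbb P(Z_1>z-1/z)\le C/M$. Hence

$$\mu:=\mathbb Eg(Z_1)\le C/M,\qquad\|g'(Z_1)\|_q\le CM^{-1/q}\sqrt{\log n}.$$

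Define

$$G_0=\varepsilon_i+r\,\varepsilon_{i-1}\sum_{m=1}^M\varphi_m(t)\big[g\{Z_m(t,\mathcal F_i)\}-\mu\big].$$

Obtain $G_m$ from $G_0$ by replacing $g\{Z_m(t,\mathcal F_i)\}$ with $1$. Then $\gamma(t,1)=0$ under $G_0$, and $\gamma(t,1)=r(1-\mu)\varphi_m(t)$ under $G_m$. This gives (a).

The events $\mathcal E_m=\{Z_m\ge z\}$ are independent and have probability $1/M$. The data from $G_m$ are independent of $\mathcal E_m$, and agree on $\mathcal E_m$ with the data from $G_0$. So (b) holds with $\ell_m=M\mathbf 1(\mathcal E_m)$.

To check Assumption 4.1 we use the Gaussian rotation argument of Pisier (1986). Let $Z$ and $Z'$ be jointly Gaussian and standard. Write $Z'=Z\cos\vartheta+Y\sin\vartheta$, where $\vartheta\in[0,\pi]$ and $Y$ is standard Gaussian and independent of $Z$. Then $\vartheta\le(\pi/2)\|Z-Z'\|_2$.

Along the path $Z\cos v+Y\sin v$, the position and the velocity are independent standard Gaussian variables. Integrating the derivative of $g$ along this path for $0\le v\le\vartheta$ gives

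$$\|g(Z)-g(Z')\|_q\le\vartheta\|g'(Z)\|_q\|Y\|_q\le CM^{-1/q}\sqrt{\log n}\,\|Z-Z'\|_2.\tag{A.11}$$

Resampling one $\xi_l$ changes $Z_m(t,\mathcal F_i)$ by at most $2N^{-1/2}$ in $L^2$. For $2\le u\le2N$, (A.11) and (A.10) therefore give

$$\delta(u,q)\le CrM^{-1/q}\sqrt{\log n}\,N^{-1/2}\le CN^{-s-1/2}=CN^{-\tau}\le Cu^{-\tau}.$$

For $u>2N$ we have $\delta(u,q)=0$. The moments of $G_m$ are bounded, and so are $\delta(0,q)$ and $\delta(1,q)$. This proves Assumption 4.1.

Finally, $w$ has Lipschitz constant $O(N^{-3/2})$. So $\|Z_m(t,\mathcal F_i)-Z_m(t',\mathcal F_i)\|_2\le CM|t-t'|$ on the support of $\varphi_m$. Together with (A.11) and the Lipschitz bound for $\varphi_m$, this bounds the left side of (4.1) by $CrM|t-t'|\le C|t-t'|$. ∎

## B. Further remarks

**Remark B.1** (Comparison of assumptions). Parts 1 and 2 of Theorem 2.3 need nothing beyond the hypotheses of DZ, in which $\gamma$ does not depend on $n$. In that setting $\Gamma_j(t)$ is a limit of principal submatrices of $\Sigma_n$, so it inherits the eigenvalue bound. The Lipschitz constant is also automatically uniform in $k$. Indeed, applying the first inequality in (2.1) to $(i,i+k)$ and to $(i+k,i)$ gives $|\gamma(t_i,k)-\gamma(t_{i+k},k)|\le4Kk/n$ for $k\ge1$. Chaining these bounds and letting $n\to\infty$ gives the Lipschitz constant $4K$.

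For smoothness and estimation, we make explicit a bound on the $d$th derivatives that is uniform in the lag. We also specify the moment order and the decay of $\delta(u,q)$, which Theorem 4.3 of DZ leaves implicit.

**Remark B.2** (Scope). Theorem 4.2 concerns Algorithm 1, and we make no claim that the least squares estimator of DZ attains $r_n$. The tuning (3.1) uses the parameters of the class, and we do not address adaptation to them. The constant in Corollary 4.6 is not calibrated for finite samples. That corollary concerns separation in the uniform norm, so it complements the $L^2$ bootstrap tests of DZ. Finally, for $2<q<4$ in Case I, our lower bound uses models that violate the additional condition (4.1). The optimal rate under that condition is not determined here.
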